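# Finitely many extremal lengths determine a Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the extremal length analogue of the $9g-9$ theorem. A Teichmüller space of real dimension $d$ is properly $C^1$-embedded in Euclidean space by the extremal lengths of at most $6d^2+6d+3$ simple closed curves. We also prove that the Teichmüller distances to finitely many fixed points determine a point. The proofs combine the magnetic train tracks of Duchin, Leininger and Rafi with a new o-minimality theorem for the Hubbard–Masur map.

## 1. Introduction

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, with Teichmüller space $\mathcal T$ and mapping class group $\mathrm{Mod}$. Put $d=6g-6+2n$. A *curve* is an isotopy class of essential, non-peripheral simple closed curves.

The hyperbolic lengths of finitely many curves determine a point of $\mathcal T$. This is the $9g-9$ theorem [FLP], and in fact $d+1$ curves suffice [Sch, Ham]. Flat metrics behave in the opposite way. Duchin, Leininger and Rafi [DLR] proved that, for $d\ge4$, a set of curves determines the unit-area metrics of quadratic differentials only if it is dense in $\mathcal{PMF}$.

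Extremal length lies between these two cases. It is a function on $\mathcal T$, but $\operatorname{Ext}_X(\alpha)$ is the squared length of $\alpha$ in a flat metric that varies with $\alpha$. The problem solved here is the following.

> Is there a finite set $\Sigma$ of curves for which $\mathcal E_\Sigma(X)=(\operatorname{Ext}_X(\alpha))_{\alpha\in\Sigma}$ is injective on $\mathcal T$?

For $d=2$ three curves suffice, because the level sets are horocycles. We assume $d\geq4$ throughout.

### Previous results

- Kerckhoff [Ke] showed that the extremal lengths of all curves determine $X$. Gardiner and Masur [GM] showed that their ratios embed $\mathcal T$ in an infinite-dimensional projective space.
- Tan and Yang [TY] showed, for closed surfaces, that it is enough to know which curve is longer in every disjoint pair.
- Miyachi [Mi, Theorem 4.1] proved that for $X\neq Y$ every level set of $\operatorname{Ext}_X/\operatorname{Ext}_Y$ in $\mathcal{PMF}$ is null. Hence a set of curves determines $X$ if its closure has positive measure.

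All these results use infinitely many curves. To my knowledge, no finite determining set was known for any surface with $d\ge4$.

### New results

Put $D=2d^2+2d$.

**Theorem A.** *Let $\Sigma_0$ be a set of curves whose closure in $\mathcal{PMF}$ has positive measure, for example all curves of one topological type.*

1. *There is $\Sigma\subset\Sigma_0$ with $|\Sigma|\le3(D+1)$ such that $\mathcal E_\Sigma:\mathcal T\to\mathbb R^\Sigma$ is a proper $C^1$ embedding and its projectivization is an injective immersion.*
2. *With $|\Sigma|\le3(2D+1)$ one can also arrange that the projectivization is an embedding. Thus finitely many coordinates of the Gardiner–Masur embedding already embed $\mathcal T$.*
3. *If $\mathcal E_\Sigma$ is injective, then $|\Sigma|\ge d+1$.*

**Theorem B.** *There are $P_1,\dots,P_N\in\mathcal T$, with $N\le5(D+1)$, such that the Teichmüller distances $d_T(X,P_j)$ determine $X\in\mathcal T$.*

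The main tool is also new. Theorem 5.1 states that extremal length and the Hubbard–Masur map are definable in an o-minimal structure over a whole fundamental set for $\mathrm{Mod}$, thin part included.

The curves in Theorem A come from a general position argument and are not listed explicitly. I do not determine the least possible $|\Sigma|$.

### Method

The key construction in [DLR, §4] is a *magnetic* train track, on which length is a linear function of the weights. It compresses all lengths on an open subset of $\mathcal{MF}$ into finitely many numbers. In [DLR] this loses information and disproves rigidity.

We use the same compression to prove rigidity. We find three tracks such that, for any two markings of $S$, one track is magnetic for both. On that track the infinite group $\mathrm{Mod}$ is absorbed into a finite-dimensional family of linear maps. By Theorem 5.1, the sets $\{\operatorname{Ext}_X=\operatorname{Ext}_Y\}$ then belong to one definable family with $D$ parameters. A dimension count, of the kind used by Sontag [So] for parameter identification, finishes the proof.

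## 2. Background

### Teichmüller theory

Let $Q(X)$ be the space of integrable holomorphic quadratic differentials on $X$. Write $\|q\|$ for the area of $q$, and $v(q),h(q)\in\mathcal{MF}$ for its vertical and horizontal foliations. Call $q$ *principal* if its zeros are simple and it has a pole at each puncture.

**(T1)** The map $v:Q(X)\to\mathcal{MF}$ is a homeomorphism [HM], with inverse $F\mapsto q_X(F)$. The function $\operatorname{Ext}_X(F)=\|q_X(F)\|$ extends the extremal length of curves. It is continuous, $\mathrm{Mod}$-invariant, and homogeneous of degree two in $F$ [Ke].

**(T2)** $e^{2d_T(X,Y)}=\max_{F\ne0}\operatorname{Ext}_X(F)/\operatorname{Ext}_Y(F)$ [Ke]. The metric $d_T$ is proper. Two distinct points are joined by a unique geodesic, which extends uniquely to a line.

**(T3)** $i(F,G)^2\le\operatorname{Ext}_X(F)\operatorname{Ext}_X(G)$ [Min].

**(T4)** The function $X\mapsto\operatorname{Ext}_X(F)$ is $C^1$. Up to a universal nonzero factor, its differential is $\mu\mapsto\operatorname{Re}\int\mu\,q_X(F)$ [Ga].

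**(T5)** The map $q\mapsto(v(q),h(q))$ is a homeomorphism from the nonzero marked quadratic differentials onto the jointly filling pairs of foliations. Moreover $\|q\|=i(v(q),h(q))$ [GM].

**(T6)** Call $F\neq 0$ *generic* if it has the following two properties.

- $i(F,G)=0$ only when $G$ is a multiple of $F$.
- Every $q$ with $v(q)=F$ is principal and has no vertical saddle connection.

Almost every foliation is generic for the Thurston measure, because almost every measured lamination is maximal and uniquely ergodic [Ma]. A generic foliation is not a weighted curve.

**(T7)** There is a finite set $\Gamma$ of curves for which
$$I:\mathcal{MF}\to\mathbb R^\Gamma,\qquad I(F)=(i(F,\gamma))_{\gamma\in\Gamma}$$
is injective. Finitely many train track weight cones, of dimension at most $d$, cover $\mathcal{MF}$. On the weight cone of any train track, intersection number with a fixed curve is piecewise linear with finitely many pieces [FLP, PH]. Hence $I(\mathcal{MF})$ is a finite union of polyhedral cones of dimension at most $d$. We fix $\Gamma$ from now on.

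The piecewise linearity needs no transverse recurrence, for the following reason. In the universal cover, at most one train path joins two given oriented branches. The measure of the leaves following a given finite train path is piecewise linear in the weights. By inclusion–exclusion, so is the measure $\delta(p,p')$ of the leaves separating two points off the track. Finally, $i(F,\gamma)=\max\{0,\delta(p,\gamma^2p)-\delta(p,\gamma p)\}$, the translation length in the dual tree.

**(T8)** A *flat triangulation* of a principal $q$ is a triangulation by saddle connections. Every set of pairwise non-crossing saddle connections extends to one [MS]. A flat triangulation persists under small deformations of $q$, and its edge vectors give local period coordinates.

If no edge is vertical, smooth the dual graph so that in each triangle the large branch crosses the widest side. The result is a train track whose complementary regions are trigons and once-punctured monogons. The edge widths are weights on it representing $v(q)$. See [Mir, §4].

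### O-minimality

*Definable* means definable, with parameters, in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [DM]. Semialgebraic sets are definable. Definability is preserved by first-order constructions, including projections, suprema and fibrewise closures. A definable set has finitely many connected components, each definable, and their number is bounded in definable families. We use the standard cell decomposition and dimension theory [vdD], and two further theorems.

**(O1)** *Hardt triviality* [BCR, Theorem 9.3.2]. After a finite semialgebraic partition of its base, a continuous semialgebraic map is semialgebraically trivial. The trivializations can be chosen to respect finitely many given semialgebraic subsets of the total space.

**(O2)** *Integration* [CLR, CM]. If $f(s,t)$ is semialgebraic and integrable in $t$ for each $s$, then $s\mapsto\int_0^1f(s,t)\,dt$ is definable.

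## 3. Magnetic charts

A *chart* is an open embedding $c:V\to\mathcal{MF}$ of an open ball $V\subset\mathbb R^d$, where $c(x)$ is given by positive weights on a fixed train track that depend linearly on $x$. By (T7), transition maps between charts are piecewise linear. In each chart the Thurston measure is in the Lebesgue class.

Call $c$ *magnetic* for $G\in\mathcal{MF}$ if $x\mapsto i(c(x),G)$ is the restriction of a linear functional.

**Lemma 3.1.** *Let $F$ be generic, and let $[G]\neq[F]$ in $\mathcal{PMF}$. There is a chart whose image contains $F$ and which is magnetic for all foliations projectively close to $G$.*

*Proof.* By (T5) and (T6), there is a principal $q_0$ with $(v(q_0),h(q_0))=(F,G)$. Choose a flat triangulation of $q_0$. No edge is vertical.

The edge vectors of nearby differentials satisfy linear equations with real coefficients. So these differentials are parametrized as $q(x+iy)$, where $x$ and $y$ range over small balls $V,V'\subset\mathbb R^d$.

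The map from $q(x+iy)$ to $q(x+iy')$ that is affine on each triangle preserves the vertical measured foliation. Thus $v(q(x+iy))=c(x)$ depends only on $x$. Likewise $h(q(x+iy))=c'(y)$ depends only on $y$. By (T5), $c$ and $c'$ are continuous and injective, so they are open by invariance of domain. By (T8), $c$ is a chart.

Finally, $i(c(x),c'(y))$ is the sum of the areas of the triangles, which is bilinear in $(x,y)$. So $c$ is magnetic for every multiple of an element of the open set $c'(V')\ni G$. ∎

**Proposition 3.2.** *Let $A\subset\mathcal{PMF}$ have positive measure, and let $k\geq2$. There are charts $c_j:V_j\to\mathcal{MF}$, for $1\le j\le k$, such that:*

- *each set $\{x\in V_j:[c_j(x)]\in A\}$ has positive measure;*
- *for every $\varphi\in\mathrm{Mod}$, all but at most one of the charts are magnetic for every curve in $\varphi\Gamma$.*

*Proof.* Choose generic $F_1,\dots,F_k$ whose projective classes are distinct and lie in the support of the restriction of the measure to $A$.

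We claim that there are open neighbourhoods $W_j$ of $[F_j]$ such that no set $\varphi\Gamma$ meets two of them. Otherwise, for some $j\ne l$, there are weighted curves $s_r\alpha_r\to F_j$ and $t_r\beta_r\to F_l$ with
$$i(\alpha_r,\beta_r)\le\max_{\gamma,\gamma'\in\Gamma}i(\gamma,\gamma').$$
The limits are not weighted curves, so $s_r,t_r\to0$. Then $i(F_j,F_l)=0$, which contradicts genericity.

Fix $j$. Apply Lemma 3.1 to $F_j$ and each point of the compact set $\mathcal{PMF}\setminus W_j$. We get finitely many charts around $F_j$ such that, for every $[G]\notin W_j$, one of them is magnetic for $G$.

The intersection of their images is a neighbourhood of $F_j$, so it meets the cone over $A$ in positive measure. Off a closed null set, all the transition maps are locally linear. We can therefore restrict the first chart to a ball on which all transitions are linear, and whose image still meets that cone in positive measure. Call this restriction $c_j$. It is magnetic for every $G$ with $[G]\notin W_j$. Since $\varphi\Gamma$ meets at most one $W_j$, the proposition follows. ∎

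## 4. Straightening a tame triangulation

Let $q$ be a principal differential on a compact surface $\bar X$, and let $Z$ be its set of zeros and poles. In this section *triangulation* means ideal triangulation of $\bar X\setminus Z$. The number $m$ of edges depends only on $S$.

Let $\widetilde X$ be the universal cover of $\bar X\setminus Z$, and let $\widehat X$ be its flat completion. We recall its standard properties (compare [DLR, §2]).

- The space $\widehat X$ is CAT(0). The added points, called *vertices*, correspond to the parabolic points on the circle at infinity of $\widetilde X$. The directions at a vertex form a line.
- The geodesic between two vertices is a chain of saddle connections. We call its intermediate vertices *corners*.
- At a corner, the two adjacent saddle connections bound a unique *sector* of finite angle. This angle is at least $\pi$. The sector lies on the left or on the right of the geodesic.
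- Two such geodesics that cross transversally in $\widetilde X$ meet nowhere else, so their endpoints link.

Let $\zeta:\widehat X\to\mathbb C$ be a primitive of $\sqrt q$, and put $u_\theta=\operatorname{Im}(e^{-i\theta}\zeta)$. Deck transformations replace $\zeta$ by $\pm\zeta+\text{const}$, so they preserve directions modulo $\pi$.

Call an arc $\beta$ with endpoints in $Z$ *$K$-tame* if, for a lift $\tilde\beta$ and every $\theta$, the parameter interval splits into at most $K$ intervals on which $u_\theta\circ\tilde\beta$ is weakly monotone.

**Proposition 4.1.** *There is $R=R(K,S)$ with the following property. If all edges of a triangulation $T_0$ are $K$-tame, then $q$ has a flat triangulation $T$ with $i(T,T_0)\le R$.*

*Proof.* Replace each lift of an edge of $T_0$ by the geodesic with the same endpoints. The lifts have unlinked endpoints, so the saddle connections in these geodesics do not cross. Project them to $\bar X$ and extend them to a flat triangulation $T$.

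Fix a lifted edge $\tilde\beta$ from $x$ to $y$, and let $\sigma$ be the geodesic from $x$ to $y$. We will bound the number of corners of $\sigma$ and their angles in terms of $K$ and $m$. This suffices. Indeed, pushing $\sigma$ off each corner into its sector then gives a representative of $\beta$ that crosses $T$ a bounded number of times.

*Step 1: rays.* Let $\theta$ be a direction modulo $\pi$ with no saddle connection. This excludes only countably many directions. Consider all rays of direction $\theta$ that issue from a corner into its sector. Let $\nu_\theta(p)\ge1$ be the number of them at the corner $p$. Order the rays along $\sigma$, and within each sector from the incoming side to the outgoing side.

Each ray $r$ is a whole leaf of the foliation of the plane $\widetilde X$ in direction $\theta$, so it separates $\widetilde X$. By uniqueness of geodesics, its closure meets $\sigma$ only at its initial corner. It therefore separates $x$ from $y$. Distinct rays are disjoint, and each later ray lies on the $y$-side of each earlier one. Hence the times $t(r)$ at which $\tilde\beta$ first meets the rays increase with the order.

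Let $r,r'$ be consecutive rays at one corner. Then $u_\theta\circ\tilde\beta$ has the same value at $t(r)$ and $t(r')$. It is not constant between these times, because $r$ and $r'$ are different leaves. So it is not monotone there. These time intervals have disjoint interiors, and tameness gives
$$\sum_p(\nu_\theta(p)-1)\le K-1.\tag{4.1}$$
In particular, every sector has angle less than $(K+1)\pi$. It therefore contains at most $2m(K+1)$ lifted edges of $T$.

*Step 2: corners of angle greater than $\pi$.* Up to deck transformations, a corner is determined by its oriented incoming edge in $T$, the side of its sector, and the number of lifted edges in its sector. So there are boundedly many types of corner.

If a type has angle greater than $\pi$, we can choose $\theta$ so that $\nu_\theta\ge2$ at every corner of that type. By (4.1), the type occurs fewer than $K$ times. Thus $\sigma$ consists of boundedly many *straight runs*, meaning subchains whose corners all have angle exactly $\pi$.

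*Step 3: changes of side.* A straight run develops onto a Euclidean segment, with some oriented direction $\theta_0$. Add a constant to $u_{\theta_0}$ so that it vanishes on the run.

Take $\theta$ as in Step 1. Each corner of the run has exactly one ray. The function $u_{\theta_0}$ is positive on that ray if the sector is on the left, and negative if it is on the right. The arc $\tilde\beta$ meets these rays in order, and $u_{\theta_0}\circ\tilde\beta$ changes sign at most $K$ times. So the corners of the run fall into at most $K+1$ blocks of consecutive corners whose sectors lie on the same side.

*Step 4: the length of a block.* Consider the subchain of saddle connections adjacent to one block, say with sectors on the left. We show that it has at most $4m+1$ edges.

Suppose it has more than $2m$ edges. Then a deck transformation $f$ takes one of its oriented edges to the edge $s$ places later, where $1\le s\le2m$. An edge determines its successor and its predecessor by the rule "angle $\pi$ on the left". Hence the subchain lies in an $f$-invariant geodesic line $\Lambda$ with vertices $(v_j)_{j\in\mathbb Z}$. Here $fv_j=v_{j+s}$, and every sector of $\Lambda$ has angle $\pi$ and lies on the left.

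Each edge of $\Lambda$ separates $\widetilde X$ and has the rest of $\Lambda$ on its left. So the $v_j$ occur in order on the circle at infinity. Let $J_j$ be the open arc from $v_{j-1}$ to $v_{j+1}$ that contains $v_j$.

By convexity we may write $\sigma\cap\Lambda=[v_0,v_k]$. If $\sigma$ continues past $v_k$, it leaves in a direction outside the closed sector of $\Lambda$ at $v_k$, because a direction inside that sector would make an angle less than $\pi$. So it enters the right side of $[v_{k-1},v_k]$ or of $[v_k,v_{k+1}]$, and it stays there. In all cases $y\in J_k$. Similarly $x\in J_0$.

If $k\ge2s+2$, the points $x,\ f^2x,\ y,\ f^2y$ lie in the disjoint arcs $J_0,\ J_{2s},\ J_k,\ J_{k+2s}$, in this order. Then $\tilde\beta$ crosses $f^2\tilde\beta$, which is impossible because $\beta$ is simple. So $k\le2s+1\le4m+1$.

Steps 2–4 bound the number of corners, and Step 1 bounds their angles. ∎

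## 5. Extremal length is definable

Let $\bar S$ be $S$ with its punctures filled in. Let $B$ be the quotient of $\mathcal T$ by the group of mapping classes that fix each puncture and act trivially on $H_1(\bar S;\mathbb Z/3)$. Then $\mathcal T\to B$ is a covering, and $B$ is a smooth quasi-projective variety with an algebraic universal family of pointed curves [ACG, Chapter XVI]. Let $Q\to B$ be the algebraic vector bundle of integrable quadratic differentials. We regard these spaces as semialgebraic sets, so $\dim B=d$.

Partition $B$ into finitely many semialgebraic cells, and lift each cell continuously to $\mathcal T$. This gives a map $b\mapsto X_b$ whose image meets every $\mathrm{Mod}$-orbit. Identify the fibre $Q_b$ with $Q(X_b)$.

**Theorem 5.1.** *The maps*
$$\mathbf q(b,I(F))=q_{X_b}(F)\in Q,\qquad E(b,I(F))=\operatorname{Ext}_{X_b}(F)$$
*are definable on $B\times I(\mathcal{MF})$.*

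The main point is that finitely many flat triangulations suffice. Over compact subsets of $\mathcal T$, a related finiteness statement appears in [AH, Lemma 5.6]. Proposition 4.1 lets us dispense with compactness.

*Proof.* By (T1) and (T7), it suffices to show that $q\mapsto\|q\|$ and $q\mapsto I(v(q))$ are definable on $Q$.

*Step 1: trivialization.* Pull the universal curve back to the principal locus of $Q$. Apply (O1), respecting the zeros and the punctures. After refinement, the principal locus is a finite union of semialgebraic cells $C$, each lying over one cell of $B$.

Over $C$ we get a semialgebraic family of homeomorphisms from a model $(\bar S,Z)$ onto the fibres, taking $Z$ to the zeros and poles. Here the model carries a semialgebraic simplicial structure, and we draw all arcs piecewise linearly in it. Identify the model with $\bar S$ using the marking of one fibre. Since $C$ is connected, the homeomorphisms then represent the markings of all the fibres. They define a continuous map from $C$ to the space of marked quadratic differentials on $\bar S\setminus Z$.

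*Step 2: finitely many triangulations.* Fix a triangulation $T_0$ of $\bar S\setminus Z$. An edge $\beta$ gives a semialgebraic family of arcs $\beta_q(t)$, where $q\in C$ and $t\in[0,1]$.

Consider the finite set of $t$ where $\beta_q$ is not $C^1$, and the set of $t$ where $e^{-2i\theta}q(\beta_q'(t))\in[0,\infty)$. These form semialgebraic families with parameter $(q,e^{2i\theta})$. So they have boundedly many boundary points. Between consecutive boundary points, the derivative of $u_\theta\circ\tilde\beta_q$ is continuous, and is either identically zero or nowhere zero.

Hence there is one $K$ such that the edges of $T_0$ are $K$-tame for every $q\in C$. Only finitely many isotopy classes of triangulations $T$ satisfy $i(T,T_0)\le R(K,S)$. By Proposition 4.1, $C$ is a finite union of sets
$$C_T=\{q\in C: T\text{ is isotopic rel }Z\text{ to a flat triangulation of }q\}.$$

*Step 3: each $C_T$ is definable.* On each triangle of $T$, with its vertices removed, choose a branch of $\sqrt q$ that is continuous in $q\in C$. This is possible because $C$ is contractible. The branch is semialgebraic, since its graph is a component of a semialgebraic double cover.

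Integrate this branch along the three sides of the triangle. The real and imaginary parts of each integrand change sign finitely often and have bounded primitives, so they are integrable. By (O2), the resulting side vectors are definable functions of $q$. They are continuous, being periods. They sum to zero around each triangle and agree up to sign on glued sides.

Let $C_T^+\subset C$ be the definable set where each triple of side vectors forms a nondegenerate, positively oriented triangle. For $q\in C_T^+$, glue these Euclidean triangles according to $T$. This gives a marked quadratic differential $\Phi(q)$ on $\bar S\setminus Z$, depending continuously on $q$. We have
$$C_T=\{q\in C_T^+:\Phi(q)=q\}.$$
So $C_T$ is closed in $C_T^+$. It is also open, by (T8). Thus it is a union of components of $C_T^+$, and is definable.

*Step 4: conclusion.* On $C_T$, the area $\|q\|$ is a polynomial in the real and imaginary parts of the side vectors. Where no edge is vertical, $v(q)$ is given by the edge widths on one of the finitely many train tracks dual to $T$. By (T7), $I(v(q))$ is definable there.

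Both functions are therefore definable on a definable set $Q'\subset Q$ that contains every principal differential with no vertical saddle connection.

The set $Q'$ is dense in each fibre $Q_b$. Indeed, $Q_b$ is the space of sections of a line bundle of degree $4g-4+n\ge2g$. This bundle has no base points, so principal differentials are dense by Bertini's theorem. A small rotation then removes vertical saddle connections.

Both functions are continuous on each fibre. So their graphs are the fibrewise closures of their graphs over $Q'$, and are definable. ∎

## 6. Local rigidity

Fix $o\in\mathcal T$. Put $\mathcal{MF}_1=\{G:\operatorname{Ext}_o(G)=1\}$ and $M(X)=e^{2d_T(o,X)}$. By (T2), the maximum of $\operatorname{Ext}_X$ on the compact set $\mathcal{MF}_1$ is $M(X)$, and the minimum is $1/M(X)$.

**Lemma 6.1.** *Suppose that every nonzero foliation has positive intersection number with one of $F_1,\dots,F_k$. Then there is $\delta>0$ such that $\max_j\operatorname{Ext}_X(F_j)\ge\delta M(X)$ for all $X$.*

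*Proof.* Choose $G\in\mathcal{MF}_1$ with $\operatorname{Ext}_X(G)=1/M(X)$. By (T3), $\operatorname{Ext}_X(F_j)\ge i(F_j,G)^2M(X)$. The function $\max_j i(F_j,\cdot)^2$ has a positive minimum on $\mathcal{MF}_1$. ∎

The hypothesis holds for any two non-proportional generic foliations.

**Lemma 6.2.** *Let $O\subset\mathcal{MF}\setminus\{0\}$ be open, let $F\in O$ be generic, and let $\delta>0$. There is a nonempty open set $H\subset\mathcal T$ such that*
$$e^{2d_T(X,P)}=\sup_{G\in O}\frac{\operatorname{Ext}_X(G)}{\operatorname{Ext}_P(G)}$$
*whenever $P\in H$ and $\operatorname{Ext}_X(F)\ge\delta M(X)$.*

*Proof.* Choose $\eta>0$ with $i(F,G)\ge\eta$ on the compact set $\mathcal{MF}_1\setminus\mathbb R_{>0}O$. Choose $\varepsilon>0$ with $\varepsilon^2<\delta\eta^2$. Let $H=\{P:\operatorname{Ext}_P(F)<\varepsilon\}$. This set contains the tail of a Teichmüller ray that contracts $F$.

For $P\in H$ and $G$ in that compact set, (T3) gives $\operatorname{Ext}_P(G)\geq\eta^2/\varepsilon$. Hence
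$$\frac{\operatorname{Ext}_X(G)}{\operatorname{Ext}_P(G)}\le\frac{\varepsilon M(X)}{\eta^2}<\frac{\delta M(X)}{\varepsilon}\le\frac{\operatorname{Ext}_X(F)}{\operatorname{Ext}_P(F)}.$$
Now apply (T2). ∎

**Lemma 6.3.** *Let $H\subset\mathcal T$ and $O\subset\mathcal{MF}\setminus\{0\}$ be nonempty and open.*

*(a) If $d_T(X,\cdot)-d_T(Y,\cdot)$ is constant on $H$, then $X=Y$.*

*(b) If $d_T(X_k,\cdot)-t_k\to d_T(X,\cdot)$ pointwise on $H$ for some $t_k\in\mathbb R$, then $X_k\to X$.*

*(c) If $a_k\operatorname{Ext}_{X_k}/\operatorname{Ext}_X\to1$ uniformly on $O$ for some $a_k>0$, then $X_k\to X$. In particular, if $\operatorname{Ext}_Y/\operatorname{Ext}_X$ is constant on $O$, then $X=Y$.*

The last sentence is due to Miyachi [Mi].

*Proof.* (a) Suppose $X\ne Y$. Choose $P\in H$ off the line through $X$ and $Y$, and choose $P'\in H$ in the interior of $[P,X]$. Then $d_T(Y,P)-d_T(Y,P')=d_T(P,P')$, so $P'\in[P,Y]$. Thus $X$ and $Y$ both lie on the line through $P$ and $P'$, a contradiction.

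(b) By (a), the only possible accumulation point of $(X_k)$ is $X$. It remains to exclude a subsequence that tends to infinity. Along such a subsequence, we may assume that $d_T(X_k,\cdot)-t_k$ converges locally uniformly on $\mathcal T$ to a $1$-Lipschitz function $f$. On $H$ we have $f=d_T(X,\cdot)$.

For any $P'\in\mathcal T$ and $r>0$, there is a point $Y$ with
$$d_T(P',Y)=r,\qquad f(Y)=f(P')-r.\tag{6.1}$$
To find it, take a limit of the points at distance $r$ from $P'$ on $[P',X_k]$.

Choose $P\in H\setminus\{X\}$, and choose $P'\in H$ in the interior of $[P,X]$. Apply (6.1) with $r=d_T(P',X)$. Then $f(Y)=0$, so
$$d_T(P,Y)\ge f(P)=d_T(P,P')+r.$$
Unique extension of geodesics gives $Y=X$. Hence $f(X)=0$.

Now apply (6.1) at $X$ with $r=1$, obtaining a point $Y'$. Every $P\in H$ satisfies
$$d_T(P,Y')\ge f(P)-f(Y')=d_T(P,X)+1.$$
So all of $H$ lies on the line through $X$ and $Y'$, which is impossible.

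(c) Choose two non-proportional generic foliations in $O$. By Lemma 6.1, every subsequence has a further subsequence along which one of them, $F$, satisfies $\operatorname{Ext}_{X_k}(F)\ge\delta M(X_k)$. Decrease $\delta$ so that this inequality also holds for $X$. Lemma 6.2 then gives
$$d_T(X_k,\cdot)+\tfrac12\log a_k\to d_T(X,\cdot)$$
on a nonempty open set. Apply (b). ∎

## 7. Proofs of the main theorems

**Lemma 7.1.** *Let $V\subset\mathbb R^d$ be open and definable. Let $(A_p)_{p\in\Pi}$ be a definable family of subsets of $V$, with $\dim\Pi\le r$. There is an open set $\mathcal G\subset V^{r+1}$ with null complement such that, for $(x_0,\dots,x_r)\in\mathcal G$, every $A_p$ containing all the $x_i$ has nonempty interior.*

*Proof.* The set $\Pi'$ of those $p$ for which $A_p$ has empty interior is definable. For $p\in\Pi'$ we have $\dim A_p\le d-1$. So the set
$$\{(p,x_0,\dots,x_r):p\in\Pi',\ x_i\in A_p\}$$
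has dimension at most $r+(r+1)(d-1)<(r+1)d$. The same bound holds for the closure of its projection to $V^{r+1}$. Let $\mathcal G$ be the complement of that closure. ∎

For each $X\in\mathcal T$, fix an expression $X=\varphi X_b$ with $\varphi\in\mathrm{Mod}$ and $b\in B$. Call a chart *adapted* to $X$ if it is magnetic for every curve of $\varphi\Gamma$.

For a chart $c:V\to\mathcal{MF}$, let $\mathcal L_c$ be the set of linear maps $L:\mathbb R^d\to\mathbb R^\Gamma$ with $L(V)\subset I(\mathcal{MF})$. This set is definable and invariant under positive scaling.

By (T7), $I(\mathcal{MF})$ lies in finitely many subspaces of dimension at most $d$. Since $V$ is open, each $L\in\mathcal L_c$ has its whole image in one of them. Hence $\dim\mathcal L_c\le d^2$.

Suppose $c$ is adapted to $X=\varphi X_b$. Then $I(\varphi^{-1}c(x))=(i(c(x),\varphi\gamma))_{\gamma\in\Gamma}$ equals $Lx$ for some $L\in\mathcal L_c$. Identifying $Q(X)$ with $Q_b$ by $\varphi$, we obtain
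$$\operatorname{Ext}_X(c(x))=E(b,Lx),\qquad q_X(c(x))=\mathbf q(b,Lx).\tag{7.1}$$

**Proposition 7.2.** *For each chart $c:V\to\mathcal{MF}$ there is an open set $\mathcal G_c\subset V^{D+1}$, with null complement, that has the following property. Let $(x_0,\dots,x_D)\in\mathcal G_c$, put $F_i=c(x_i)$, and suppose $c$ is adapted to $X$ and $Y$.*

*(i) If $\operatorname{Ext}_X(F_i)=a\operatorname{Ext}_Y(F_i)$ for some $a>0$ and all $i$, then $X=Y$.*

*(ii) If $\ell:Q(X)\to\mathbb R$ is real-linear and $\ell(q_X(F_i))=a\operatorname{Ext}_X(F_i)$ for some $a\in\mathbb R$ and all $i$, then $\ell=0$.*

*Proof.* Consider the two families
$$\{x\in V:E(b,Lx)=E(b',L'x)\},\qquad \{x\in V:\ell(\mathbf q(b,Lx))=aE(b,Lx)\}.$$
Here $b,b'\in B$, $L,L'\in\mathcal L_c$, $\ell\in\operatorname{Hom}_{\mathbb R}(Q_b,\mathbb R)$ and $a\in\mathbb R$. Both families are definable by Theorem 5.1. Their parameter sets have dimensions at most $2d+2d^2=D$ and $2d+d^2+1\le D$. Apply Lemma 7.1 to each with $r=D$, and let $\mathcal G_c$ be the intersection of the resulting sets.

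For (i), use (7.1) and absorb $\sqrt a$ into $L'$. We find that $\operatorname{Ext}_X=a\operatorname{Ext}_Y$ on a nonempty open subset of $\mathcal{MF}$. Lemma 6.3(c) gives $X=Y$.

For (ii), (7.1) and (T1) show that $\ell(q)=a\|q\|$ on a nonempty open subset of $Q(X)$. For $q$ in this subset, the function $\ell(e^{it}q)=\ell(q)\cos t+\ell(iq)\sin t$ is constant for small $t$. Hence $\ell(q)=0$. So $\ell$ vanishes on an open set, and $\ell=0$. ∎

### Proof of Theorem A

Apply Proposition 3.2 with $A=\overline{\Sigma_0}$ and $k=3$. For any $X,Y\in\mathcal T$, at least one of the three charts is adapted to both.

*Part (1).* Let $c$ be one of the charts. The set $A_c=\{x:[c(x)]\in\overline{\Sigma_0}\}$ has positive measure, so $A_c^{D+1}$ meets $\mathcal G_c$. Points with $[c(x)]\in\Sigma_0$ are dense in $A_c$, and $\mathcal G_c$ is open. So we can choose $(x_0,\dots,x_D)\in\mathcal G_c$ such that each $c(x_i)$ is a multiple of a curve in $\Sigma_0$.

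Let $\Sigma$ consist of these curves, for all three charts. Then $|\Sigma|\le3(D+1)$. Proposition 7.2(i) shows that the projectivization of $\mathcal E_\Sigma$ is injective.

Suppose a tangent vector $\mu$ at $X$ lies in the kernel of the differential of the projectivization. By (T4), the functional $\ell(q)=\operatorname{Re}\int\mu q$ satisfies the hypothesis of Proposition 7.2(ii) in a chart adapted to $X$. So $\ell=0$, and $\mu$ is the zero tangent vector. Thus both $\mathcal E_\Sigma$ and its projectivization are injective $C^1$ immersions.

Finally, every injective $\mathcal E_\Sigma$ with $\Sigma$ finite is proper. If $\Sigma$ did not fill $S$, some Dehn twist would fix each curve of $\Sigma$. That twist would preserve $\mathcal E_\Sigma$ while moving points of $\mathcal T$. So $\Sigma$ fills, and Lemma 6.1 gives properness.

*Part (2).* In each chart choose $2D+1$ points $x_0,\dots,x_{2D}$ as above, now requiring that every subtuple of length $D+1$ lie in $\mathcal G_c$. This is again an open condition with null complement. Choose balls $U_i\ni x_i$ such that the condition holds throughout $\prod U_i$. The resulting set $\Sigma$ satisfies the conclusions of (1).

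Suppose that $a_k\mathcal E_\Sigma(X_k)\to\mathcal E_\Sigma(X)$ while $X_k$ stays outside a neighbourhood of $X$. Pass to a subsequence for which one chart $c$ is adapted to $X$ and to all $X_k$. Put
$$\rho_k(x)=a_k\operatorname{Ext}_{X_k}(c(x))/\operatorname{Ext}_X(c(x)).$$
Then $\rho_k(x_i)\to1$ for each $i$.

By Lemma 6.3(c), the length of the interval $\rho_k(U_i)$ cannot tend to zero along a subsequence. So there is $\eta>0$ such that, for large $k$, each of these $2D+1$ intervals contains $1-\eta$ or $1+\eta$. Then $D+1$ of them share a value. Proposition 7.2(i) gives $X_k=X$, a contradiction. So the inverse of the projectivized map is continuous.

*Part (3).* Suppose $\mathcal E_\Sigma$ is injective and $|\Sigma|\le d$. By invariance of domain, $|\Sigma|=d$ and the image is open in $\mathbb R^d$. By properness it is also closed, so it is all of $\mathbb R^d$. This is impossible, since extremal lengths are positive. ∎

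### Proof of Theorem B

Apply Proposition 3.2 with $A=\mathcal{PMF}$ and $k=5$. Choose pairwise non-proportional generic foliations $F_j\in c_j(V_j)$. Applying Lemma 6.1 to each pair gives $\delta>0$ such that, for every $X$, the inequality $\operatorname{Ext}_X(F_j)\ge\delta M(X)$ fails for at most one $j$.

Call $j$ *good* for $X$ if this inequality holds and $c_j$ is adapted to $X$. At most two indices fail to be good for a given $X$. So any two points have a common good index.

Fix $j$. Let $H_j$ be the open set given by Lemma 6.2 for $F_j$, $\delta$ and $O=c_j(V_j)$. The open cells of $B$ have dense union. So there are $\psi\in\mathrm{Mod}$ and a definable open ball $B_j$ in an open cell such that $z\mapsto P_z=\psi X_z$ is an open embedding of $B_j$ into $H_j$.

Suppose $j$ is good for $X=\varphi X_b$. By Lemma 6.2 and (7.1),
$$e^{2d_T(X,P_z)}=\Delta_j(b,L,z),\qquad\text{where}\quad \Delta_j(b,L,z)=\sup_{x\in V_j}\frac{E(b,Lx)}{E\big(z,I(\psi^{-1}c_j(x))\big)}.$$
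The map $x\mapsto I(\psi^{-1}c_j(x))$ is piecewise linear by (T7). So $\Delta_j$, allowed to take the value $+\infty$, is definable on $B\times\mathcal L_{c_j}\times B_j$.

The family
$$\{z\in B_j:\Delta_j(b,L,z)=\Delta_j(b',L',z)\}$$
has a parameter set of dimension at most $D$. Use Lemma 7.1 to choose $D+1$ points of $B_j$, and take the corresponding points $P_z$. Doing this for all five indices gives at most $5(D+1)$ points.

Suppose $X$ and $Y$ have the same distances to all these points. Let $j$ be good for both. Then $d_T(X,\cdot)=d_T(Y,\cdot)$ on a nonempty open subset of $H_j$. By Lemma 6.3(a), $X=Y$. ∎
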